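# Energy flux at infinity for steady solutions of the Navier–Stokes equations in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the energy balance for the stationary Navier–Stokes equations in unbounded plane domains. Leray's method produces a weak solution satisfying the energy inequality. To our knowledge it was not known whether every weak solution vanishing at infinity satisfies the energy equality, or even the inequality. We show that both can fail in every exterior domain, for smooth solutions and for smooth forces that are arbitrarily small in the energy norm. The example is an infinite chain of eddies, along whose boundaries a thin wake carries a constant flux of energy. In the positive direction, we prove the energy equality under a condition on a single level line of the stream function. This gives new Liouville theorems in exterior domains and in the half-plane. The unconditional Liouville problem without force remains open.

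*MSC class:* 35Q30, 35B53, 76D03, 76D05, 76D25

## 1 Introduction

A steady incompressible flow of unit density and viscosity in an unbounded domain $\Omega\subset\mathbb R^2$, driven by a force $\nabla\cdot F$, satisfies

$$-\Delta u+u\cdot\nabla u+\nabla p=\nabla\cdot F,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=0. \tag{1}$$

If the fluid is at rest at large distances, one also requires

$$\lim_{|x|\to\infty}u(x)=0. \tag{2}$$

The natural class of data is $F\in L^2(\Omega)$, and a weak solution is one with $\nabla u\in L^2(\Omega)$. Formally, multiplying (1) by $u$ shows that

$$\mathcal E(u)=\int_\Omega|\nabla u|^2+\int_\Omega F:\nabla u$$

vanishes. The relation $\mathcal E(u)=0$ is the energy equality, and $\mathcal E(u)\le0$ is the energy inequality. If $\mathcal E(u)>0$, the fluid dissipates more energy than the force supplies, and the difference comes from infinity.

The method of Leray (1933) gives a weak solution of (1) with $\mathcal E(u)\le 0$. For exterior domains and compactly supported forces, the behavior of an arbitrary weak solution was studied by Gilbarg & Weinberger (1978) and Amick (1988), and Korobkov, Pileckas & Russo (2019) proved that it has a uniform limit at infinity. If the limit is nonzero, as for the flows of Finn & Smith (1967), the solution has an Oseen wake (Sazonov, 1999), and $\mathcal E(u)$ is the work of the drag.

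Under (2) no asymptotic expansion is available, and the validity of the energy equality is a long-standing question (see Galdi, 2011, Chapter XII; Korobkov & Ren, 2023). The usual cut-off argument needs additional decay, such as $u\in L^6(\Omega)$. For this reason the energy inequality appears as a hypothesis in uniqueness theorems, even for symmetric flows (Nakatsuka, 2015). Our main result answers the question negatively for $F\in L^2(\Omega)$.

**Theorem 1.1.** *Let $\Omega$ be an exterior domain, $0<m<1/16$ and $\delta>0$. There exist $F\in C^\infty(\Omega)$ with $\|F\|_2\le\delta$ and a smooth weak solution $u$ of (1) such that*

$$u=O(|x|^{-m})\qquad\text{and}\qquad \mathcal E(u)>0 .$$

*The same holds with $\mathcal E(u)<0$. If $\Omega$ is symmetric with respect to both coordinate axes, then $u$ and $F$ can be chosen symmetric.*

Power counting explains the difficulty. If $|u|\sim r^{-m}$, the flux of energy through the circle of radius $r$ is at most of order $r^{1-3m}$, so an example needs $m\le1/3$. Then $u\otimes u$ is far from square integrable and cannot be absorbed into $F$. Hence $u$ has to be very close to a solution of the Euler equations.

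We use an exact Euler flow made of eddies of geometrically increasing size. On each annulus it is a Bessel mode, and the modes are matched across circular streamlines as in the Lamb–Chaplygin dipole (Lamb, 1932, §165). Along the boundary of each eddy we place a wake of mass flux $c$ carrying a unit flux of energy. Passing this energy to the next eddy requires a stress whose squared $L^2$-norm is of order $c\,r^{3m-1}$, which is summable if the wake is thin enough. The general idea of breaking an energy balance by a constant flux through infinitely many scales comes from the Onsager theory of unsteady flows (Eyink, 1994; Cheskidov & Luo, 2021).

Our second result shows that in any such example the velocity is large along every level line of the stream function $\psi$. We set

$$\Lambda(a,R)=\int_{\{x\in\Omega\cap B_R\,:\ \psi(x)=a\}}|u|^3\,d\mathcal H^1 .$$

The admissible domains, defined in Section 2, include exterior domains, the half-plane and sectors.

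**Theorem 1.2.** *Let $u$ be a weak solution of (1) in an admissible domain $\Omega$, and assume that $u$ is continuous in $\Omega$. If there are radii $R_k\to\infty$ and levels $a_k\in\mathbb R$ such that*

$$|a_k|+\Lambda(a_k,R_k)=O(R_k^{1/3}),$$

*then $\mathcal E(u)=0$.*

This contains the $L^6$ criterion. It also applies if $\psi$ is bounded on one side, with no rate of decay for $u$ (Corollary 6.2).

For $F=0$ the conclusion is $u=0$. Whether this follows from (2) alone in an exterior domain is a question going back to Amick (1988); see also Zhang (2026). In the half-plane, Sun & Zhang (2026) proved the Liouville theorem for every nonzero constant boundary velocity, which leaves the case of a wall at rest. Theorem 1.2 gives partial answers to both questions.

Theorem 1.1 is proved in Sections 3–5 and Theorem 1.2 in Section 6.

### Notations

| Symbol | Meaning |
|---|---|
| $a\lesssim b$ | $a\le Cb$, with $C$ independent of the scale and of the test function |
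| $(r,\theta)$, $B_R$ | polar coordinates; open disk of radius $R$ centered at the origin |
| $(\cdot,\cdot)$, $\lVert\cdot\rVert_q$ | scalar product of $L^2$; norm of $L^q$ |
| $\nabla^\perp\psi$ | $(-\partial_2\psi,\partial_1\psi)$ |
| $\{\psi,\Phi\}$ | $\nabla^\perp\psi\cdot\nabla\Phi=r^{-1}(\partial_r\psi\,\partial_\theta\Phi-\partial_\theta\psi\,\partial_r\Phi)$ |

A scalar function is called *odd* if it is odd in $x_1$ and odd in $x_2$. A field is called *symmetric* if it is invariant under the reflections in both axes. If $\psi$ is odd, then $\nabla^\perp\psi$ is symmetric.

## 2 Function spaces

**Definition 2.1 (admissible domain).** A domain $\Omega\subset\mathbb R^2$ is admissible if its complement $\Omega^c$ contains a segment and, for some $R_0>0$, every point of $\Omega^c\setminus B_{R_0}$ lies in an unbounded connected component of $\Omega^c$. It is an exterior domain if, in addition, $\Omega^c$ is compact.

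**Definition 2.2 (weak solution).** Let $C^\infty_{0,\sigma}(\Omega)$ be the space of smooth divergence-free fields with compact support in $\Omega$, and let $D$ be its completion in the norm $\|\nabla\varphi\|_2$. For $u\in D$ and $\varphi\in C^\infty_{0,\sigma}(\Omega)$ we write $N_u(\varphi)=(u\cdot\nabla u,\varphi)$. A weak solution of (1) is a field $u\in D$ such that

$$(\nabla u,\nabla\varphi)+N_u(\varphi)+(F,\nabla\varphi)=0\qquad\text{for all }\varphi\in C^\infty_{0,\sigma}(\Omega). \tag{3}$$

All fields are extended by zero to $\mathbb R^2$. We fix a point $x_0\in\Omega^c$, in an unbounded component if there is one. The stream function of $\varphi\in D$ is defined by $\varphi=\nabla^\perp\Phi$ and $\Phi(x_0)=0$. Since $\varphi$ vanishes on a segment, the Poincaré and Sobolev inequalities give

$$\|\Phi\|_{W^{2,2}(B_R)}\le C_R\|\nabla\varphi\|_2 . \tag{4}$$

If $\varphi\in C^\infty_{0,\sigma}(\Omega)$, then $\Phi$ is constant on the unbounded component of $\mathbb R^2\setminus\operatorname{supp}\varphi$. In particular, $\Phi$ vanishes in a neighborhood of $\Omega^c\setminus B_{R_0}$.

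For $u=\nabla^\perp\psi$ we have $u\cdot\nabla u=\frac12\nabla|u|^2-\Delta\psi\,\nabla\psi$. Therefore

$$N_u(\nabla^\perp\Phi)=\int\Delta\psi\,\{\psi,\Phi\}. \tag{5}$$

We say that $N_u$ is *bounded* if $|N_u(\varphi)|\lesssim\|\nabla\varphi\|_2$, and we then extend it to $D$ by continuity. For a weak solution, (3) shows that $N_u$ is bounded and that

$$\mathcal E(u)=-N_u(u). \tag{6}$$

Theorem 1.1 thus reduces to finding a decaying field $v$ for which $N_v$ is bounded and $N_v(v)\neq0$.

## 3 An exact solution of the Euler equations

The aim of this section is to construct a chain of eddies with a prescribed slow decay.

**Proposition 3.1.** *For every $m\in(0,1/2)$ there exist $\lambda>1$, $\kappa>0$ and $h\in C^2(0,\infty)$ with*

$$h(1)=0,\qquad h'(1)=1,\qquad h>0\ \text{ on }(1,\lambda),\qquad h(\lambda r)=-\lambda^{1-m}h(r),$$

*such that $\psi_0=h(r)\sin2\theta$ satisfies*

$$\Delta\psi_0+q\,\psi_0=0\qquad\text{in }\mathbb R^2\setminus\{0\}.$$

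*Here $r_j=\lambda^j$ for $j\in\mathbb Z$, and $q=\kappa r_j^{-2}$ on the annulus $A_j=\{r_j\le r<r_{j+1}\}$.*

*Proof.* For $T>0$, let $\kappa$ be the first eigenvalue of

$$-y''+4y=\kappa e^{2t}y,\qquad y(0)=y(T)=0 .$$

Let $y$ be the positive eigenfunction with $y'(0)=1$, and set $\mu=-y'(T)>0$. The derivative of $y'^2+(\kappa e^{2t}-4)y^2$ equals $2\kappa e^{2t}y^2$, so

$$\mu^2-1=2\kappa\int_0^Te^{2t}y^2=2\int_0^T\left(y'^2+4y^2\right). \tag{7}$$

The function $z(s)=y(Ts)/T$ is the first Dirichlet eigenfunction of $-z''+4T^2z=\kappa T^2e^{2Ts}z$ on $(0,1)$. The first eigenvalue is simple, so $z$ depends continuously in $C^1$ on $T\ge0$, and $z=\sin(\pi s)/\pi$ at $T=0$. Hence $\mu$ is continuous in $T$, and (7) gives $\mu^2=1+T+o(T)$. It follows that $T^{-1}\log\mu\to1/2$ as $T\to0$.

For $T>3$, we use the function $\sin\pi(T-t)$ on $(T-1,T)$ in the Rayleigh quotient and obtain $\kappa\le(\pi^2+4)e^{2-2T}$. On $(0,T-3)$ we then have $\kappa e^{2t}\le1$. Thus $y''\ge3y$ and $y\ge\sinh(\sqrt3t)/\sqrt3$ on this interval. By (7), $\liminf_{T\to\infty}T^{-1}\log\mu\ge\sqrt3$.

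Consequently, there is $T$ such that $\mu=e^{(1-m)T}$. We extend $y$ to $\mathbb R$ by $y(t+T)=-\mu y(t)$. The extension is $C^1$ and solves $y''=(4-V)y$, where $V$ is the $T$-periodic extension of $\kappa e^{2t}$. It is $C^2$ because $y$ vanishes at the jumps of $V$. We take $\lambda=e^T$ and $h(r)=y(\log r)$, and note that $V(\log r)=r^2q$. ∎

In each annulus the vorticity is a constant multiple of the stream function, and the circles $r=r_j$ are streamlines. So $\nabla^\perp\psi_0$ is a steady Euler flow. By scaling,

$$|\nabla^i\psi_0|\lesssim r^{1-m-i},\qquad i=0,1,2. \tag{8}$$

## 4 Construction of the wake

In this section and the next, $\Omega$ is an exterior domain and $m\in(0,1/16)$ is fixed. We choose $\gamma\in C_0^\infty((0,1))$ with

$$\int\gamma(s)\,ds=0,\qquad\int s\,\gamma(s)\,ds=1,$$

and we set

$$c_j=r_j^{1-4m},\qquad\gamma_j(s)=c_j^{-2}\gamma(s/c_j).$$

Each $\gamma_j$ has the same two moments as $\gamma$. Let $\chi(\theta)$ be a smooth function equal to $1$ for $\theta\le\pi/8$ and to $0$ for $\theta\ge3\pi/8$.

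In the cell $Q_j=\{r_j<r<r_{j+1},\ 0<\theta<\pi/2\}$, the function $\psi_0$ has the sign $(-1)^j$, and it vanishes on $\partial Q_j$. We define the vorticity of the wake by

$$g=\chi(\theta)\,\gamma_j(|\psi_0|)\qquad\text{in }Q_j,\quad j\ge j_0 .$$

We put $g=0$ in the rest of the first quadrant and extend $g$ to an odd function. The integer $j_0\ge1$ is taken large, and in particular such that $\Omega^c\subset B_{r_{j_0}/2}$. In each cell, $g$ is smooth with compact support, and

$$|g|\lesssim r^{8m-2}. \tag{9}$$

Let $\mathcal T$ be the set of smooth functions that vanish for $r\le r_{j_0+1}$ and are constant outside some disk. For $\Phi\in\mathcal T$ and $r\ge1$, the Cauchy–Schwarz inequality along rays gives

$$\int_0^{2\pi}|\nabla\Phi(r,\theta)|^2\,d\theta\le\log r\;\|\nabla^2\Phi\|_2^2 . \tag{10}$$

The following lemma is the key step. It says that the eddies transport the wake up to a force of finite energy.

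**Lemma 4.1.** *For all $\Phi\in\mathcal T$,*

$$\left|\int g\,\{\psi_0,\Phi\}\right|\lesssim\|\nabla^2\Phi\|_2 .$$

*Proof.* By reflection, it suffices to estimate the integral over the first quadrant. Since $\{\psi_0,\gamma_j(|\psi_0|)\}=0$, an integration by parts gives

$$\int_{Q_j}g\,\{\psi_0,\Phi\}=-\int_{\pi/8}^{3\pi/8}\chi'(\theta)\int_{r_j}^{r_{j+1}}\Phi\,\gamma_j(|\psi_0|)\,\partial_r\psi_0\,dr\,d\theta . \tag{11}$$

Let $\theta\in[\pi/8,3\pi/8]$. Near $r=r_j$ we use the variable

$$s=(-1)^j\psi_0(r,\theta)=r_j^{1-m}h(r/r_j)\sin2\theta .$$

The zeros of $h$ are simple, and $c_j/r_j^{1-m}=r_j^{-3m}\to0$. Hence, if $j_0$ is large, $s$ is an increasing $C^2$ function of $r$ that maps an interval around $r_j$ of length $O(r_j^{1-3m})$ onto $[-c_j,c_j]$. Its inverse $r=\rho_j(s,\theta)$ satisfies

$$r_j^m\lesssim\partial_s\rho_j\lesssim r_j^{m},\qquad|\partial_s^2\rho_j|\lesssim r_j^{2m-1}. \tag{12}$$

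For the same reason, the inner integrand in (11) is supported in the two such intervals around $r_j$ and $r_{j+1}$.

We write $\Phi_j(s,\theta)=\Phi(\rho_j(s,\theta),\theta)$ and add the contributions of $Q_{j-1}$ and $Q_j$ near the circle $r=r_j$. The circle $r=r_{j_0}$ contributes nothing, because $\Phi$ vanishes on $Q_{j_0}$. The integral over the first quadrant is therefore $\sum_{j>j_0}(-1)^{j+1}I_j$, where

$$I_j=\int_{\pi/8}^{3\pi/8}\chi'(\theta)\int_{-c_j}^{c_j}\bigl[\gamma_j(s)+\gamma_{j-1}(-s)\bigr]\Phi_j(s,\theta)\,ds\,d\theta .$$

The function in brackets has zero integral, and its first moment is $1-1=0$. So it is the second derivative of a smooth function $P_j$ supported in $(-c_j,c_j)$. Since $c_j/c_{j-1}$ is constant, $|P_j|\lesssim1$.

We integrate by parts twice in $s$. By (12),

$$|\partial_s^2\Phi_j|\lesssim r_j^{2m}\left(|\nabla^2\Phi|+r_j^{-1}|\nabla\Phi|\right),\qquad ds\,d\theta\lesssim r_j^{-m-1}\,dx .$$

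The region of integration lies in an annulus $S_j$ of width $O(r_j^{1-3m})$ around $r=r_j$, whose area is $O(r_j^{2-3m})$. The Cauchy–Schwarz inequality and (10) give

$$|I_j|\lesssim r_j^{m-1}\int_{S_j}\left(|\nabla^2\Phi|+r_j^{-1}|\nabla\Phi|\right)\lesssim r_j^{-m/2}(\log r_j)^{1/2}\,\|\nabla^2\Phi\|_2 .$$

This is summable in $j$. ∎

We next determine the correction of the stream function induced by the wake.

**Lemma 4.2.** *There exist $b\in(8m,1/2)$ and an odd function $\psi_1\in C^1\cap W^{2,2}_{\rm loc}(\mathbb R^2\setminus\{0\})$ such that*

$$\Delta\psi_1+q\,\psi_1=g,$$

*and*

$$|\psi_1|+r|\nabla\psi_1|\lesssim r^b,\qquad\|\nabla^2\psi_1\|_{L^2(A_j)}\lesssim r_j^{b-1}. \tag{13}$$

*Proof.* Let $b\in(8m,1/2)$, $t=\log r$ and $\psi_1=e^{bt}w$. The equation becomes

$$(\partial_t+b)^2w+\partial_\theta^2w+V(t)w=e^{(2-b)t}g .$$

The right-hand side vanishes for $t<0$ and belongs to $L^2(\mathbb R\times S^1)$ by (9). Since it is odd, it is a series in $\sin n\theta$ with $n=2,4,6,\dots$. We therefore have to invert the operators

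$$L_n=(\partial_t+b)^2-n^2+V:\ W^{2,2}(\mathbb R)\to L^2(\mathbb R).$$

We have $|(i\xi+b)^2-n^2|\ge(\xi^2+n^2)/2$. If $n^2\ge4\|V\|_\infty$, a Neumann series shows that $L_n$ is invertible, with

$$\|(n^2-\partial_t^2)L_n^{-1}\|_{L^2\to L^2}\le4 .$$

Finitely many $n$ remain. For each of them, the Floquet multipliers of $L_nw=0$ are $e^{-bT}$ times the two multipliers of $y''=(n^2-V)y$. After excluding finitely many values of $b$, none of them has modulus one. The associated first-order periodic system then has an exponential dichotomy, that is, a Green function bounded by $Ce^{-\alpha|t-t'|}$ with $\alpha>0$ (Coppel, 1978). By Young's inequality, $L_n$ is invertible.

Summing over $n$, we obtain an odd solution $w\in W^{2,2}(\mathbb R\times S^1)$. It is bounded, so $|\psi_1|\lesssim r^b$. The equation then gives $|\Delta\psi_1|\lesssim r^{b-2}$. The other statements follow from the interior estimates for the Laplacian on the disks of center $x$ and radius $|x|/2$. ∎

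## 5 Failure of the energy equality

Let $\psi=\psi_0+\psi_1$, so that

$$\Delta\psi=-q\,\psi+g . \tag{14}$$

Let $\eta(r)$ be a smooth function equal to $0$ for $r\le r_{j_0}$ and to $1$ for $r\ge r_{j_0+1}$.

**Proposition 5.1.** *The field $v=\nabla^\perp(\eta\psi)$ is symmetric, continuous, belongs to $D$, and satisfies $v=O(r^{-m})$. Moreover, $N_v$ is bounded and $N_v(v)=4$.*

*Proof.* The symmetry, continuity and decay follow from (8) and Lemma 4.2. Let $\zeta$ be a smooth function equal to $1$ on $[0,\lambda^{1/3}]$ and to $0$ on $[\lambda^{2/3},\infty)$. We set

$$\zeta_J(r)=\zeta(r/r_J),\qquad v_J=\nabla^\perp(\zeta_J\eta\psi).$$

By mollification, $v_J\in D$. By (8) and (13), $\|\nabla(v-v_J)\|_2\lesssim r_J^{-m}$. Hence $v\in D$.

*Boundedness of $N_v$.* Let $\Phi$ be the stream function of $\varphi\in C^\infty_{0,\sigma}(\Omega)$, and let $\tilde\eta(r)=\eta(r/\lambda)$. By (4), the function $(1-\tilde\eta)\Phi$ is bounded in $W^{2,2}$ by $C\|\nabla\varphi\|_2$. Since $v\in L^\infty$ and $\nabla v\in L^2$, its contribution to (5) is at most $C\|\nabla\varphi\|_2$. The remaining part $\tilde\eta\Phi$ belongs to $\mathcal T$ and satisfies $\|\nabla^2(\tilde\eta\Phi)\|_2\lesssim\|\nabla\varphi\|_2$.

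We may therefore assume that $\Phi\in\mathcal T$. By (5) and (14),

$$N_v(\nabla^\perp\Phi)=-\int q\,\psi\{\psi,\Phi\}+\int g\,\{\psi_0,\Phi\}+\int g\,\{\psi_1,\Phi\}.$$

The second term is bounded by Lemma 4.1. In the first term, $q$ is constant on $A_j$ and $\psi=\psi_1$ on $\partial A_j$, so

$$\int_{A_j}q\,\psi\{\psi,\Phi\}=\frac{\kappa}{2r_j^2}\int_{A_j}\{\psi^2,\Phi\}=\frac{\kappa}{2r_j^2}\left[\int_0^{2\pi}\psi_1^2\,\partial_\theta\Phi\,d\theta\right]_{r=r_j}^{r=r_{j+1}} .$$

In the third term, $|g||\nabla\psi_1|\lesssim r^{2b-3}$. By (10) and (13), the contribution of $A_j$ to each of these two terms is at most

$$C\,r_j^{2b-1}(\log r_j)^{1/2}\,\|\nabla^2\Phi\|_2 .$$

This is summable because $b<1/2$. Hence $N_v$ is bounded.

*Value of $N_v(v)$.* By continuity, $N_v(v)=\lim_{J\to\infty} N_v(v_J)$. Formula (5) applies to $v_J$ by mollification. Since $\{\eta\psi,\eta\psi\}=0$, for large $J$ we get

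$$N_v(v_J)=\int\Delta\psi\;\psi\,\{\psi,\zeta_J\}=-\int_0^\infty\zeta_J'(r)\int_0^{2\pi}(g-q\psi)\,\psi\,\partial_\theta\psi\;d\theta\,dr .$$

The term containing $q$ is a derivative in $\theta$ and integrates to zero.

Let $r\in\operatorname{supp}\zeta_J'$, so that $|h(r)|\gtrsim r_J^{1-m}$. In the first quadrant, $g(r,\cdot)$ is then supported in an interval $0<\theta\lesssim r_J^{-3m}$. On this interval $\chi=1$ and $|\psi_0|$ increases with $\theta$. The four quadrants give equal contributions, so

$$\int_0^{2\pi}g\,\psi_0\,\partial_\theta\psi_0\,d\theta=4\int s\,\gamma_J(s)\,ds=4 .$$

By (8) and (13), $|\psi\,\partial_\theta\psi-\psi_0\,\partial_\theta\psi_0|\lesssim r_J^{1-m+b}$. Replacing $\psi_0$ by $\psi$ in the last integral therefore changes it by at most

$$C\,r_J^{8m-2}\;r_J^{1-m+b}\;r_J^{-3m}=C\,r_J^{b+4m-1},$$

which tends to zero. Since $-\int_0^\infty\zeta_J'=1$, we conclude that $N_v(v)=4$. ∎

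*Proof of Theorem 1.1.* We first make $v$ smooth. Let $\tau>0$. We decompose $\eta\psi$ by a radial partition of unity and mollify each piece with a sufficiently narrow radial kernel. This gives a smooth odd function $\tilde\psi$, vanishing near $\Omega^c$, such that

$$\|\tilde\psi-\eta\psi\|_{W^{2,2}(\mathbb R^2)}\le\tau,\qquad|\nabla(\tilde\psi-\eta\psi)|\le(1+r)^{-1}.$$

The field $\tilde v=\nabla^\perp\tilde\psi$ belongs to $D$ and is $O(r^{-m})$. The fields $v$ and $\tilde v$ are bounded uniformly in $\tau$, so

$$|N_{\tilde v}(\varphi)-N_v(\varphi)|=|(\tilde v\otimes\tilde v-v\otimes v,\nabla\varphi)|\lesssim\tau\|\nabla\varphi\|_2 .$$

Thus $N_{\tilde v}$ is bounded and $N_{\tilde v}(\tilde v)=4+O(\tau)$. We fix $\tau$ so that this number is positive.

By the Riesz theorem, there is a unique $z\in D$ such that $(\nabla z,\nabla\varphi)=N_{\tilde v}(\varphi)$ for all $\varphi\in D$. The field $z$ solves the Stokes system with the smooth source $\tilde v\cdot\nabla\tilde v$, so it is smooth in $\Omega$. If $\Omega$ is symmetric, then $z$ is symmetric by uniqueness. For $\varepsilon\neq0$ we set

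$$u=\varepsilon\tilde v,\qquad F=-\varepsilon\nabla\tilde v-\varepsilon^2\nabla z .$$

Then (3) holds, and de Rham's theorem provides a smooth pressure. For small $|\varepsilon|$ we have $\|F\|_2\le\delta$. By (6),

$$\mathcal E(u)=-\varepsilon^3N_{\tilde v}(\tilde v),$$

which is positive for $\varepsilon<0$ and negative for $\varepsilon>0$. ∎

**Remark 5.2.** Let $\Omega$ be a smooth symmetric exterior domain. For the same force, Leray's method gives a symmetric weak solution with $\mathcal E\le0$, whose mean square on large circles tends to zero (Galdi, 2004, §3.3). It differs from the solution with $\mathcal E>0$. So symmetric weak solutions that vanish at infinity in this sense are not unique, however small $\|F\|_2$ is required to be.

## 6 A condition on a single streamline

In this section $\Omega$ is any admissible domain. We first show that one level line of the stream function controls a whole stream tube around it. This is a version, for functions that change sign, of the inequality $\int f'^4/f^2\lesssim\int f''^2$ for nonnegative functions (Maz'ya & Kufner, 1986; Lions & Villani, 1995).

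**Lemma 6.1.** *Let $u\in D$ be continuous in $\Omega$, with stream function $\psi$. For all $a\in\mathbb R$ and $c,R>0$,*

$$\int_{B_R\cap\{|\psi-a|<c\}}|u|^4\le C\left(c\,\Lambda(a,2R)+c^2\|\nabla u\|_2^2+c^4R^{-2}\right),$$

*where $C$ is an absolute constant.*

*Proof.* Let $\zeta\in C_0^\infty(B_{2R})$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $B_R$ and $|\nabla\zeta|\lesssim R^{-1}$. For almost every $x_2$, the function $f(t)=\psi(t,x_2)-a$ belongs to $W^{2,2}_{\rm loc}(\mathbb R)$. Moreover, $f'$ vanishes at the points of $\Omega^c$. Indeed, $u$ is a limit of fields in $C^\infty_{0,\sigma}(\Omega)$, and a subsequence converges locally uniformly on almost every line.

Let $w=(2c-|f|)_+$. On each component of $\{f\ne0\}$ we integrate the derivative of $\zeta^4\operatorname{sign}(f)\,w^4f'^3$. Each finite endpoint contributes $-(2c)^4\zeta^4|f'|^3$. A zero of $f$ is an endpoint of at most two components, and $f'=0$ almost everywhere on $\{f=0\}$. Summing over the components, we get

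$$4\int\zeta^4w^3f'^4\le2(2c)^4\sum_{f(t)=0}\zeta^4|f'|^3+3\int\zeta^4w^4f'^2|f''|+4\int\zeta^3|\partial_1\zeta|\,w^4|f'|^3 .$$

By Young's inequality,

$$3w^4f'^2|f''|\le w^3f'^4+\tfrac94w^5f''^2,\qquad4\zeta^3|\partial_1\zeta|\,w^4|f'|^3\le\zeta^4w^3f'^4+27|\partial_1\zeta|^4w^7 .$$

We have $w\le2c$ everywhere, and $w\ge c$ where $|f|<c$. Therefore

$$\int_{\{|f|<c\}}\zeta^4f'^4\lesssim c\sum_{f(t)=0}\zeta^4|f'|^3+c^2\int f''^2+c^4\int|\partial_1\zeta|^4 .$$

We now integrate in $x_2$. The set $\{x\in\Omega:\psi=a,\ u\ne0\}$ is a one-dimensional $C^1$ manifold, and the projection on the $x_2$-axis is $1$-Lipschitz. By the area formula, the integral of the sum is at most $\Lambda(a,2R)$. Also $\int|\nabla\zeta|^4\lesssim R^{-2}$. This proves the bound for $\partial_1\psi$, and vertical lines give it for $\partial_2\psi$. ∎

We now test the equations with a truncation of the stream function, so that the identity $u\cdot\nabla\psi=0$ removes most of the convective term. A test function of this kind was used by Sun & Zhang (2026) for the half-plane with a moving wall.

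*Proof of Theorem 1.2.* Let $R=R_k/2$, $a=a_k$ and $c=MR^{1/3}$. The constant $M$ is chosen so that $|a|\le c$ and $\Lambda(a,2R)\le c$ for all large $k$. On the set $S=B_R\cap\{|\psi|<c\}$ we have $|\psi-a|<2c$. Lemma 6.1 and Hölder's inequality give

$$\|u\|_{L^4(S)}^2\lesssim c,\qquad\|u\|_{L^2(S)}\lesssim(cR)^{1/2}, \tag{15}$$

with constants independent of $k$.

Let $\zeta\in C_0^\infty(B_R)$ be equal to $1$ on $B_{R/2}$, and let $G\in C_0^\infty((-c,c))$ satisfy $G(s)=s$ for $|s|\le c/2$. We choose them with $|\nabla^i\zeta|\lesssim R^{-i}$ and $|G^{(i)}|\lesssim c^{1-i}$ for $i=0,1,2$. We set

$$\varphi_k=\nabla^\perp\bigl(\zeta\,G(\psi)\bigr).$$

This field can be used in (3) as soon as $R>2R_0$. Indeed, let $\psi_n$ be the stream functions of a sequence in $C^\infty_{0,\sigma}(\Omega)$ converging to $u$ in $D$. Since $\psi_n$ vanishes near $\Omega^c\setminus B_{R_0}$ and $G(0)=0$, the fields $\nabla^\perp(\zeta G(\psi_n))$ belong to $C^\infty_{0,\sigma}(\Omega)$. They are supported in $B_R$, and by (4) and the Sobolev embeddings they converge to $\varphi_k$ in $W^{1,2}$.

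By (15),

$$\|\nabla\varphi_k\|_2\lesssim\|\nabla u\|_2+c^{-1}\|u\|_{L^4(S)}^2+R^{-1}\|u\|_{L^2(S)}+cR^{-1}\lesssim1 .$$

On any fixed disk, $\varphi_k=u$ for large $k$. Hence $\nabla\varphi_k$ converges weakly to $\nabla u$ in $L^2$.

By (5) and $\{\psi,G(\psi)\}=0$,

$$|N_u(\varphi_k)|=\left|\int\Delta\psi\;G(\psi)\,u\cdot\nabla\zeta\right|\lesssim\frac cR\,(cR)^{1/2}\,\|\nabla u\|_{L^2(\Omega\setminus B_{R/2})}.$$

This tends to zero, because $c^{3/2}R^{-1/2}=M^{3/2}$. Passing to the limit in (3) gives $\mathcal E(u)=0$. ∎

**Corollary 6.2.** *Let $u$ be a weak solution in an admissible domain, continuous in $\Omega$. Each of the following conditions implies $\mathcal E(u)=0$:*

1. *$\liminf_{R\to\infty}R^{-2/3}\int_{B_R}|u|^4<\infty$, which holds if $u\in L^6(\Omega)$;*
2. *$\liminf_{R\to\infty}R^{-1/3}\sup_{B_R}\psi<\infty$, or the same condition for $-\psi$;*
3. *for one value $a$, the set $\{x\in\Omega:\psi=a\}$ has length $O(R)$ in $B_R$, and $|u|\lesssim(1+|x|)^{-2/9}$ on this set.*

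*If $F=0$, then $u$ is automatically continuous in $\Omega$, and each condition implies $u=0$.*

*Proof.* In the first case, the coarea formula gives $\int_{\mathbb R}\Lambda(a,R)\,da=\int_{B_R}|u|^4$. Along a sequence of radii there is thus a level $|a|\le R^{1/3}$ with $\Lambda(a,R)\lesssim R^{1/3}$. In the second case, the level $a=1+\sup_{B_R}\psi$ does not meet $B_R$, so $\Lambda(a,R)=0$. The argument for $-\psi$ is the same. In the third case, a sum over dyadic annuli gives $\Lambda(a,R)\lesssim R^{1/3}$. For $F=0$, continuity follows from interior regularity, and $\mathcal E(u)=\|\nabla u\|_2^2$. ∎

**Remark 6.3.** The second condition follows from a one-sided bound on one component of the velocity. In an exterior domain, $u_\theta\ge-Cr^{-2/3}$ at large distances is enough, since $u_\theta=\partial_r\psi$. In the half-plane $\{x_2>0\}$, the bound $u_1\ge-Cx_2^{-2/3}$ is enough, since $u_1=-\partial_2\psi$.

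## 7 Conclusions

For forces in the energy class, a finite Dirichlet integral and a vanishing velocity at infinity imply neither the energy equality nor the energy inequality in a plane exterior domain. This remains so for small, smooth and symmetric data, and for solutions with an algebraic rate of decay. In terms of a bound $u=O(|x|^{-m})$, the results are as follows.

| Decay rate | Energy equality |
|---|---|
| $m\ge1/3$ | always holds (Corollary 6.2) |
| $1/16\le m<1/3$ | holds under the condition of Theorem 1.2; not decided here in general |
| $0<m<1/16$ | can fail (Theorem 1.1) |

The force in Theorem 1.1 is not compactly supported. The theorem therefore does not decide Amick's question for $F=0$, nor its analog in the half-plane. By Theorem 1.2, a nontrivial solution of either problem would satisfy $R^{-1/3}\Lambda(a,R)\to\infty$ for every level $a$, and its stream function would grow faster than $R^{1/3}$ with both signs.

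## References

Amick, C. J. (1988). On Leray's problem of steady Navier–Stokes flow past a body in the plane. *Acta Math.* 161.

Cheskidov, A. & Luo, X. (2021). Anomalous dissipation, anomalous work, and energy balance for the Navier–Stokes equations. *SIAM J. Math. Anal.* 53.

Coppel, W. A. (1978). *Dichotomies in Stability Theory.* Lecture Notes in Mathematics 629, Springer.

Eyink, G. L. (1994). Energy dissipation without viscosity in ideal hydrodynamics I. *Physica D* 78.

Finn, R. & Smith, D. R. (1967). On the stationary solutions of the Navier–Stokes equations in two dimensions. *Arch. Rational Mech. Anal.* 25.

Galdi, G. P. (2004). Stationary Navier–Stokes problem in a two-dimensional exterior domain. In *Handbook of Differential Equations: Stationary Partial Differential Equations*, Vol. 1, North-Holland.

Galdi, G. P. (2011). *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer.

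Gilbarg, D. & Weinberger, H. F. (1978). Asymptotic properties of steady plane solutions of the Navier–Stokes equations with bounded Dirichlet integral. *Ann. Scuola Norm. Sup. Pisa* (4) 5.

Korobkov, M., Pileckas, K. & Russo, R. (2019). On convergence of arbitrary D-solution of steady Navier–Stokes system in 2D exterior domains. *Arch. Ration. Mech. Anal.* 233.

Korobkov, M. & Ren, X. (2023). Stationary solutions to the Navier–Stokes system in an exterior plane domain: 90 years of search, mysteries and insights. *J. Math. Fluid Mech.* 25.

Lamb, H. (1932). *Hydrodynamics*, 6th ed., Cambridge University Press.

Leray, J. (1933). Étude de diverses équations intégrales non linéaires et de quelques problèmes que pose l'hydrodynamique. *J. Math. Pures Appl.* 12.

Lions, P.-L. & Villani, C. (1995). Régularité optimale de racines carrées. *C. R. Acad. Sci. Paris Sér. I* 321.

Maz'ya, V. G. & Kufner, A. (1986). Variations on the theme of the inequality $(f')^2\le2f\sup|f''|$. *Manuscripta Math.* 56.

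Nakatsuka, T. (2015). On uniqueness of symmetric Navier–Stokes flows around a body in the plane. *Adv. Differential Equations* 20.

Sazonov, L. I. (1999). Asymptotic behavior of the solution to the two-dimensional stationary problem of flow past a body far from it. *Math. Notes* 65.

Sun, Y. & Zhang, G. (2026). A Liouville theorem for steady Navier–Stokes flows in the upper half-plane. arXiv:2611.41359.

Zhang, G. (2026). An energy criterion for far-field matching of Leray's steady plane flows. arXiv:2612.42065.
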